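\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bH}{\mathbb H}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\eps}{\varepsilon}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Eis}{Eis}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\numberwithin{equation}{section}

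\begin{document}

\title[Supports of cuspidal functions]{On the supports of cuspidal functions and of Eisenstein series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a congruence quotient of the hyperbolic plane. We solve the local kernel and support problems for the transform that averages a function on $X$ over the closed horocycles. A square integrable function which is orthogonal to all cusp forms and vanishes on an open set is a constant plus a locally finite Eisenstein sum. Dually, if a compact set $C$ contains no closed horocycle, then every smooth function near $C$ extends to a cuspidal function supported in any given neighborhood of $C$. Thus every open set carries cuspidal functions. We show that they obey Weyl's law.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Notation}

\subsubsection{}
Let $\bH$ be the upper half-plane, with measure $d\mu=y^{-2}dx\,dy$ and Laplacian $\Delta=-y^2(\partial_x^2+\partial_y^2)$. Fix a congruence subgroup $\Gamma\subset PSL_2(\bZ)$ and put $X:=\Gamma\backslash\bH$. Functions on $X$ are also regarded as functions on $\bH$. The mean value of $f$ over $X$ is denoted by $m(f)$.

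\subsubsection{}
For a point $b=a/c$ of $\bP^1(\bQ)$, written in lowest terms, put
\[
y_b(z):=\frac{\im z}{|cz-a|^2}\,.
\]
A \emph{cusp} is a $\Gamma$-orbit $\fa\subset\bP^1(\bQ)$; let $w_\fa$ be its width. Let $Y$ be the set of pairs $(\fa,y)$ with $y>0$, equipped with the measure $w_\fa y^{-2}dy$. We identify $(\fa,y)$ with a \emph{closed horocycle}, namely the image in $X$ of the curve $y_b=y$ for $b\in\fa$. Define
\[
h_b:\bH\to Y,\qquad h_b(z):=(\Gamma b,\,y_b(z)).
\]
We write $Y_{\ge\eta}$ and $Y_{\le\eta}$ for the parts of $Y$ where $y\ge\eta$ and $y\le\eta$. Functions on $Y_{\ge\eta}$ are extended by zero.

\subsubsection{}
The \emph{constant term} of a function $f$ on $X$ is the function $\CT f$ on $Y$ whose value at a closed horocycle is the average of $f$ over it. We call $f$ \emph{cuspidal} if $\CT f=0$; it need not be an eigenfunction of $\Delta$. Let $\cE\subset L^2(X)$ be the orthogonal complement of the cuspidal functions, or equivalently of the Maass cusp forms.

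If $\varphi$ is a function on $Y_{\ge\eta}$ with $\eta>0$, the sum
\[
\Eis\varphi:=\sum_{b\in\bP^1(\bQ)}\varphi\circ h_b
\]
is locally finite and defines a function on $X$.

\subsection{The problem and the results}
The decomposition of $L^2(X)$ into the cuspidal functions and $\cE$ is defined by global conditions. We ask what it looks like locally. Can a nonzero cuspidal function be supported in a given small disc? Do cuspidal functions satisfy any local relations? Which elements of $\cE$ vanish on an open set?

\begin{thm}\label{t:support}
Let $O\subset X$ be open and nonempty. There is $\eta>0$ such that every $u\in\cE$ vanishing on $O$ has the form
\[
u=c+\Eis\varphi,\qquad c\in\bC,\quad\varphi\in L^2(Y_{\ge\eta}).
\]
\end{thm}

\begin{thm}\label{t:extension}
For a compact set $C\subset X$ the following are equivalent:

(i) $C$ contains no closed horocycle;

(ii) for every open $U\supset C$ and every $f\in C^\infty(X)$ there is a cuspidal function in $C_c^\infty(U)$ which equals $f$ near $C$.
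\end{thm}

In particular, $\CT$ is injective on $C_c^\infty(U)$ for no nonempty open $U$. Its kernel there is asymptotically as large as possible. Let $N_U(\lambda)$ be the maximal dimension of a space of cuspidal functions $f\in C_c^\infty(U)$ satisfying $\|\nabla f\|^2\le\lambda\|f\|^2$.

\begin{thm}\label{t:Weyl}
Let $U\subset X$ be nonempty, open and relatively compact, with $\mu(\partial U)=0$. Then
\[
N_U(\lambda)\sim\frac{\mu(U)}{4\pi}\,\lambda\qquad(\lambda\to\infty).
\]
\end{thm}

\begin{rem}
Let $\Gamma=PSL_2(\bZ)$, so that $X$ is the space of shapes of planar unimodular lattices. Multiply the Haar probability measure on lattices by $1+f$, where $f\in C_c^\infty(U)$ is real, cuspidal and small. The new measure still satisfies Siegel's mean value formula. So this formula fails to determine Haar measure even among the measures that agree with it outside an arbitrarily small open set of shapes.
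\end{rem}

\begin{rem}
Some hypothesis on $\Gamma$ is needed. If a surface has only finitely many cusp forms, as Phillips and Sarnak \cite{PS} lead one to expect generically, then its cuspidal functions are real analytic and Theorem~\ref{t:extension} is false for it. We prove nothing about non-congruence groups or about groups of higher rank.
\end{rem}

\subsection{Relation to earlier work}

\subsubsection{Kernels and supports}
Finding the kernel and proving a support theorem are among Helgason's standard problems for the Radon transform of a double fibration \cite[Ch.~II]{He1}. For the family of all horocycles in $\bH$ they have classical answers, and the transform is injective on compactly supported functions; see \cite{He2}. The operator $\CT$ is the automorphic counterpart of this transform. Its kernel in $L^2(X)$ is described by Selberg's theory \cite{Iw}, and Casselman \cite{Ca} treats the Schwartz space. These descriptions do not detect supports. The questions above are not the subject of a named conjecture, and we know of no earlier answer to them.

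\subsubsection{Compactly supported cuspidal functions}
We know two earlier sources of such functions. One is symmetry: for instance, an odd function on the modular surface is cuspidal. The other is the operator $T_p-2\cos(\log p\,\sqrt{\Delta-1/4})$ of Lindenstrauss and Venkatesh \cite{LV}, whose image is cuspidal. The first requires a symmetric support, and the second spreads supports over a distance $\log p$. Theorem~\ref{t:Weyl} localizes Selberg's Weyl law for cusp forms, which is the corresponding statement for the whole surface.

\subsubsection{Borrowed methods}
The main arithmetic input is Proposition~\ref{p:input}. It is an operator form of the computation of Luo and Sarnak \cite{LS}, which Brooks \cite{Br1,Br2} extended to superpositions of Eisenstein series with nearby parameters. We prove the form that we need, using Zagier's regularization \cite{Za} and subconvexity, and we claim no novelty for this step.

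Section~\ref{s:disc} is a hyperbolic version of the theory of sums of plane waves \cite{PSS}. The passage from an estimate modulo compact operators to an exact one, through a finite-dimensional space stable under a differential operator, is familiar from control theory \cite{BLR}. As in \cite[\S\S2, 5]{DW}, we work with functions on $Y$ whose support is bounded on one side. On them $\Eis$ needs no convergence condition, and one-sided convolution operators can be inverted.

\subsection{Plan of the article}
Section~\ref{s:recollections} collects standard facts and states Proposition~\ref{p:input}. In Section~\ref{s:disc} we study functions on a disc which are constant along a family of horocycles. In Section~\ref{s:T} we show that restriction of $\cE$ to a union of discs is, in suitable norms, an operator with closed range and finite-dimensional kernel. Theorem~\ref{t:support} is deduced in Section~\ref{s:support}, and the other two theorems in Section~\ref{s:extension}. Proposition~\ref{p:input} is proved in Section~\ref{s:input}, which is independent of Sections~\ref{s:disc}--\ref{s:extension}.

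\section{Recollections on constant terms}\label{s:recollections}

\subsection{Fourier coefficients and adjointness}
Choose $\sigma_\fa\in PSL_2(\bZ)$ with $\sigma_\fa\infty\in\fa$. With $e(x):=e^{2\pi ix}$, put
\[
f_{\fa,n}(y):=\frac1{w_\fa}\int_0^{w_\fa}f(\sigma_\fa(x+iy))\,e(-nx/w_\fa)\,dx .
\]
Thus $\CT f(\fa,y)=f_{\fa,0}(y)$. Unfolding gives $\langle f,\Eis\varphi\rangle=\langle\CT f,\varphi\rangle$.

For fixed $\eta>0$, the number of $b$ with $y_b(z)\ge\eta$ is bounded uniformly in $z$. Hence $\Eis:L^2(Y_{\ge\eta})\to\cE$ is bounded, and so is its adjoint $f\mapsto\CT f|_{Y_{\ge\eta}}$. Since $y_by_{b'}\le1$ for $b\ne b'$, a function $\varphi$ on $Y_{\ge\eta}$ satisfies
\begin{equation}\label{e:high}
\Eis\varphi=\varphi\circ h_b\quad\text{on the set }y_b>1/\eta .
\end{equation}

\subsection{Equidistribution}\label{ss:equi}
If $f$ is bounded and continuous, then $\CT f(\fa,y)\to m(f)$ as $y\to0$. If $f\in C_c^\infty(X)$, the error is bounded by a positive power of $y$; see \cite{Sa}. So for $\psi\in C_c(X)$ the number
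\[
d_\eta(\psi):=\sup_{Y_{\le\eta}}|\CT\psi-m(\psi)|
\]
tends to $0$ with $\eta$.

\begin{lem}\label{l:nbhd}
If a compact set $C\subset X$ contains no closed horocycle, then neither does a sufficiently small neighborhood of $C$.
\end{lem}

\begin{proof}
Fix a compact neighborhood of $C$. Horocycles with $y$ large do not lie in it, and by equidistribution neither do those with $y$ small. The others form a compact subset of $Y$. On this subset, the maximal distance from a point of the horocycle to $C$ is continuous and positive.
\end{proof}

\subsection{Smoothing operators}\label{ss:smoothing}
For $\kappa\in C_c^\infty(-\eps,\eps)$ put
\[
W_\kappa:=\int\kappa(\tau)\cos(\tau\sqrt\Delta)\,d\tau .
\]
By finite propagation speed, $W_\kappa$ is convolution on $\bH$ with a smooth radial kernel supported in the ball of radius $\eps$. It commutes with isometries of $\bH$. On $L^2(X)$ it preserves both $\cE$ and the cuspidal functions, and all the operators $\Delta^jW_\kappa$ are bounded.

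Fix $\kappa_0\ge0$ in $C_c^\infty(-1,1)$ with integral $1$. Let $S_\eps$ be the operator $W_\kappa$ for $\kappa(\tau)=\eps^{-1}\kappa_0(\tau/\eps)$. By the spectral theorem, $\|S_\eps\|\le1$, $S_\eps\to1$ strongly, and
\begin{equation}\label{e:S}
\|S_\eps f-f\|\le\eps\|\nabla f\|,\quad
\|\nabla S_\eps f\|\le\|\nabla f\|,\quad
\|\nabla S_\eps f\|\ll\eps^{-1}\|f\| .
\end{equation}

\subsection{The spaces $\cE_\eta$ and $\cR_\eta$}
For $\eta>0$ put
\[
\cE_\eta:=\{v\in\cE\mid \CT v=0\text{ on }Y_{\ge\eta}\},\qquad
\cR_\eta:=\Eis\bigl(L^2(Y_{\ge\eta})\bigr).
\]

\begin{lem}\label{l:decomposition}
The space $\cR_\eta$ is closed, and $\cE=\cE_\eta\oplus\cR_\eta$.
\end{lem}

\begin{proof}
By adjointness, $\cE_\eta$ is the orthogonal complement of $\cR_\eta$ in $\cE$. On $L^2(Y_{\ge\eta})$ we have $\Eis^*\Eis=1+M$, where the matrix entries of $M$ are linear combinations of the operators
\[
\varphi\mapsto\int_\bR\varphi\Bigl(\frac{y}{c^2(x^2+y^2)}\Bigr)dx,\qquad c\in\bZ,\quad 1\le c\le1/\eta .
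\]
The kernel of such an operator is supported in the compact set given by $y,y'\ge\eta$ and $c^2yy'\le1$, where it is $O((1-c^2yy')^{-1/2})$. So $M$ is compact. Therefore $\Eis$ has closed range.
\end{proof}

\subsection{The arithmetic input}
A sequence in a Hilbert space is \emph{weakly null} if it converges weakly to $0$. Such a sequence is bounded.

\begin{prop}\label{p:input}
Let $(v_k)$ be a weakly null sequence in $\cE_\eta$.

(i) For every $\psi\in C_c(X)$,
\[
\Bigl|\int_X\psi|v_k|^2d\mu-m(\psi)\|v_k\|^2\Bigr|\le2d_\eta(\psi)\|v_k\|^2+o(1).
\]

(ii) For every cusp $\fa$ and every $n\ne0$, we have $(v_k)_{\fa,n}\to0$ in $L^2_{\rm loc}(\bR_{>0})$.
\end{prop}

The proof is postponed to Section~\ref{s:input}.

\subsection{A criterion for closed range}\label{ss:criterion}
Let $T$ be a bounded operator between Hilbert spaces. Suppose that every weakly null sequence $(x_k)$ with $Tx_k\to0$ tends to $0$ in norm. Then $\dim\Ker T<\infty$, and $T$ is bounded below on $(\Ker T)^\perp$. Indeed, an orthonormal sequence in $\Ker T$ would be weakly null, and so would a sequence of unit vectors $x_k\perp\Ker T$ with $Tx_k\to0$.

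\section{Horocyclic waves on a disc}\label{s:disc}

\subsection{Generic discs}
Let $D\subset\bH$ be a closed hyperbolic disc with interior $D^\circ$, and let $b\in\bP^1(\bQ)$. Let $H_b(D)\subset L^2(D)$ be the closed subspace of functions of $y_b$. The two points of $\partial D$ where $y_b$ is extremal are called the \emph{$b$-tips} of $D$. They lie on the geodesic through $b$ and the center of $D$.

We call $D$ \emph{generic} if its center lies on no geodesic with both ends in $\bP^1(\bQ)$. Such centers are dense. In a generic disc, different points $b$ have no tip in common. For the rest of this section $D$ is generic.

\begin{lem}\label{l:noconc}
Let $Z\subset D$ be a closed set which contains no $b$-tip and meets each level curve of $y_b$ in a finite set. Let $Z_\eps$ be its closed $\eps$-neighborhood in $D$. Then the norm of the restriction map $H_b(D)\to L^2(Z_\eps)$ tends to $0$ with $\eps$.
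\end{lem}

\begin{proof}
We may assume that $b=\infty$. Let $l(y)$ and $l_\eps(y)$ be the Lebesgue measures of the slices of $D$ and $Z_\eps$ at height $y$. The square of the norm is at most $\sup_y l_\eps(y)/l(y)$. The functions $l_\eps$ are upper semicontinuous and decrease pointwise to $0$, so they tend to $0$ uniformly by Dini's theorem. For small $\eps$ the set $Z_\eps$ stays away from the tips, so $l$ is bounded below at the heights that meet it.
\end{proof}

\subsection{Asymptotic orthogonality}

\begin{prop}\label{p:orth}
Let $(r_k)$ be a bounded sequence in $H_b(D)$. Then $\int_Df_k\bar r_k\,d\mu\to0$ in each of the following cases:

(i) $(f_k)$ is a weakly null sequence in $H_{b'}(D)$, where $b'\ne b$;

(ii) $(f_k)$ is a weakly null sequence in $\cE_\eta$, and $r_k$ vanishes where $y_b<\eta$.
\end{prop}

\begin{proof}
In case (i) let $\ell$ be the geodesic from $b$ to $b'$. In case (ii) let $\ell=\emptyset$. We claim the following.

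(a) The number $\limsup_k\|f_k\|_{L^2(V)}$ can be made arbitrarily small by taking for $V$ a small open neighborhood in $D$ of the $b$-tips.

(b) For every $\chi\in C_c(D^\circ\setminus\ell)$ we have $\int\chi f_k\bar r_k\,d\mu\to0$.

These claims imply the proposition. Choose $V$ by (a) and apply Lemma~\ref{l:noconc} to $Z=(\partial D\cup(\ell\cap D))\setminus V$. For small $\eps$ and large $k$, the integral of $|f_kr_k|$ over $V\cup Z_\eps$ is then small. Now use (b) for a function $0\le\chi\le1$ equal to $1$ on the rest of $D$.

In case (i), claim (a) is Lemma~\ref{l:noconc} for $b'$, applied to the set of $b$-tips. Here we use that $D$ is generic. Away from $\ell$ the functions $y_b,y_{b'}$ are local coordinates. After a partition of unity, the integral in (b) becomes
\[
\iint K(y,y')f_k(y')\overline{r_k(y)}\,dy\,dy',
\]
where $K$ is continuous with compact support in $y_b(D^\circ)\times y_{b'}(D^\circ)$. The operator with kernel $K$ is compact, which gives (b).

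In case (ii), choose functions $0\le\psi_j\le1$ in $C_c(X)$ which equal $1$ near the images of the $b$-tips and decrease to $0$ at all other points. By \S\ref{ss:equi}, $\CT\psi_j(\fa,\cdot)$ extends continuously to $[0,\eta]$, with value $m(\psi_j)$ at $0$. These extensions decrease pointwise to $0$, hence uniformly. So $m(\psi_j)\to0$ and $d_\eta(\psi_j)\to0$. Since the fibers of $D\to X$ have bounded size, (a) follows from Proposition~\ref{p:input}(i).

To prove (b), move $b$ to $\infty$ by an element of $PSL_2(\bZ)$, and let $\fa$ be its cusp. Periodize $\chi$ in $x$ with period $w_\fa$, and approximate the result uniformly by its Fej\'er means. This reduces us to the integrals
\[
\int_\eta^\infty\chi_n(y)\,(f_k)_{\fa,n}(y)\,\overline{r_k(y)}\,dy,\qquad\chi_n\in C_c(y_b(D^\circ)).
\]
For $n=0$ they vanish because $f_k\in\cE_\eta$. For $n\ne0$ they tend to $0$ by Proposition~\ref{p:input}(ii).
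\end{proof}

\subsection{Linear relations}
Put $L:=-y^2\,d^2/dy^2$, so that $\Delta(F\circ y_b)=(LF)\circ y_b$. In the variable $\log y$ the operator $L$ has constant coefficients. An \emph{exponential polynomial} is a finite linear combination of functions $y^s(\log y)^j$. On any interval, these are exactly the functions killed by a nonzero polynomial in $L$.

\begin{lem}\label{l:relations}
Let $B\subset\bP^1(\bQ)$ be finite, and for $b\in B$ let $F_b\in L^2_{\rm loc}(y_b(D^\circ))$. If $\sum_{b\in B}F_b\circ y_b$ is constant on $D^\circ$, then each $F_b$ is an exponential polynomial.
\end{lem}

\begin{proof}
Absorbing the constant into one term, we may assume that the sum is $0$. Let $D'$ be a smaller concentric disc and $\cN$ the kernel of the summation map $\bigoplus_{b\in B}H_b(D')\to L^2(D')$. By Proposition~\ref{p:orth}(i) and \S\ref{ss:criterion}, $\dim\cN<\infty$.

For small $\eps$, the function $S_\eps(F_b\circ y_b)$ is a smooth function of $y_b$ near $D'$. The tuple formed by these functions lies in $\cN$, and so do its images under all powers of $\Delta$. Hence it is killed by a nonzero polynomial in $\Delta$, so it consists of exponential polynomials. Such tuples form a subspace of $\cN$, which is necessarily closed. Let $\eps\to0$, and then let $D'$ increase to $D$.
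\end{proof}

\section{The restriction operator}\label{s:T}

\subsection{Definition of $T$}\label{ss:defT}
Let $D_1,\dots,D_q$ be generic discs, $q\ge1$, and let $\Omega\subset X$ be the union of the images of their interiors. Choose a nonzero $\psi\in C_c(\Omega)$ with $0\le\psi\le1$. Then choose $\eta>0$ so that
\begin{equation}\label{e:eta}
d_\eta(\psi)\le m(\psi)/4 .
\end{equation}
Let $B$ be the finite set of those $b$ for which $y_b\ge\eta$ somewhere on $\bigcup D_i$. For a function $\varphi$ on $Y_{\ge\eta}$ put
\[
\|\varphi\|_\cH^2:=\sum_{i}\sum_{b\in B}\|\varphi\circ h_b\|^2_{L^2(D_i)}=\int_{Y_{\ge\eta}}|\varphi|^2\omega .
\]
The weight $\omega$ defined by this formula is a finite sum of normalized chord lengths. It is bounded and continuous, and it is positive exactly at the horocycles that meet $\Omega$. Let $\cH:=L^2(Y_{\ge\eta},\omega)$. We obtain a bounded operator
\[
T:\cE_\eta\oplus\cH\to\bigoplus_iL^2(D_i),\qquad T(v,\varphi):=\bigl((v+\Eis\varphi)|_{D_i}\bigr)_i\,.
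\]

\subsection{The main property of $T$}

\begin{prop}\label{p:T}
The kernel of $T$ is finite-dimensional, and $T$ is bounded below on $(\Ker T)^\perp$.
\end{prop}

\begin{proof}
Let $(v_k,\varphi_k)$ be weakly null. On $D_i$ we have
\[
v_k+\Eis\varphi_k=v_k+\sum_{b\in B}\varphi_k\circ h_b .
\]
Each sequence $(\varphi_k\circ h_b)$ is weakly null in $H_b(D_i)$ and vanishes where $y_b<\eta$. By Proposition~\ref{p:orth}, the scalar product of any two different summands tends to $0$. Hence
\[
\|T(v_k,\varphi_k)\|^2=\sum_i\|v_k\|^2_{L^2(D_i)}+\|\varphi_k\|_\cH^2+o(1).
\]
The first term is at least $\int_X\psi|v_k|^2d\mu$. By Proposition~\ref{p:input}(i) and \eqref{e:eta}, this is at least $\half m(\psi)\|v_k\|^2-o(1)$. So the criterion of \S\ref{ss:criterion} applies.
\end{proof}

\section{Elements of $\cE$ that vanish on an open set}\label{s:support}

\subsection{Proof of Theorem~\ref{t:support}}
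Choose a generic disc $D$ whose image lies in $O$. Let $\eta$, $B$ and $T$ be as in \S\ref{ss:defT} for this single disc. We show that $u\in\bC+\cR_\eta$. This space is closed by Lemma~\ref{l:decomposition}, so it suffices to treat $S_\eps u$ for small $\eps$. Thus we may assume that all the functions $\Delta^ju$ lie in $\cE$ and vanish on $D$.

\subsubsection{A differential equation}
Write $\Delta^ju=v_j+\Eis\varphi_j$ with $v_j\in\cE_\eta$ and $\varphi_j\in L^2(Y_{\ge\eta})$. Then $(v_j,\varphi_j)\in\Ker T$. By Proposition~\ref{p:T} the $v_j$ are linearly dependent. So there are a nonzero polynomial $p$ and a function $\beta\in L^2(Y_{\ge\eta})$ with
\[
p(\Delta)u=\Eis\beta .
\]

\subsubsection{Solving it on $Y$}
The ordinary differential equation $p(L)\varphi=\beta$ has a unique solution $\varphi\in L^2_{\rm loc}(Y)$ supported in $Y_{\ge\eta}$. It may grow as $y\to\infty$, but $\Eis\varphi$ is defined all the same. The function
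\[
A:=u-\Eis\varphi
\]
satisfies $p(\Delta)A=0$. By elliptic regularity it is real analytic on $\bH$.

\subsubsection{The function $A$ is constant}
On $D$ we have $\sum_{b\in B}\beta\circ h_b=0$. By Lemma~\ref{l:relations}, $\beta$ is an exponential polynomial on each interval $h_b(D^\circ)$, $b\in B$. Hence so is $\varphi$. Since $A=-\Eis\varphi$ on $D$, there are exponential polynomials $F_b$ such that
\[
A=\sum_{b\in B}F_b\circ y_b
\]
on $D$. By analyticity this holds on all of $\bH$.

Fix $y>0$. The term with $b=\infty$, if present, does not depend on $x$. Any other term is a linear combination of functions $Q^s(\log Q)^j$, where $Q=(x-b)^2+y^2$. So for large $n$ we have $\partial_x^nA\to0$ as $x\to\infty$. But $A$ is periodic in $x$. Hence $\partial_x^nA=0$, and periodicity then gives $\partial_xA=0$.

Thus $A$ is invariant under all real translations and under their $\Gamma$-conjugates. These generate $PSL_2(\bR)$, so $A$ is a constant $c$. Finally, \eqref{e:high} gives $\varphi=\CT u-c$ for large $y$. Therefore $\varphi\in L^2(Y_{\ge\eta})$. \qed

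\subsection{Two consequences}

\begin{cor}\label{c:inside}
Let $C_1\subset X$ be a nonempty compact set containing no closed horocycle. If $u\in\cE$ vanishes on an open neighborhood $O$ of $\partial C_1$, then $u$ vanishes on $C_1$.
\end{cor}

\begin{proof}
Write $u=c+\Eis\varphi$ by Theorem~\ref{t:support}. Apply Lemma~\ref{l:relations} to the generic discs lying over $O$. It shows that $\varphi$ is real analytic near every horocycle that meets $O$. A closed horocycle is connected, so if it meets $C_1$ then it meets $\partial C_1$. Hence the locally finite sum $c+\sum_b\varphi\circ h_b$ is real analytic near every point lying over $C_1$. Each connected component of the preimage of $C_1^\circ$ in $\bH$ has a boundary point over $\partial C_1$, so it meets the preimage of $O$. Therefore $u$ vanishes on it.
\end{proof}

Let $X_0\subset X$ be the compact set where all $y_b\le1$, that is, the complement of the Ford discs. Its characteristic function is $1-\Eis 1_{Y_{\ge1}}$ almost everywhere, so it lies in $\cE$.

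\begin{cor}
A compactly supported function in $L^2(X)$ is orthogonal to all cusp forms if and only if it equals $c\cdot1_{X_0}+\Eis\varphi$, with $c\in\bC$ and $\varphi\in L^2(Y)$ compactly supported.
\end{cor}

\begin{proof}
The functions of this form lie in $\cE$. Conversely, write $u=c+\Eis\varphi'$ by Theorem~\ref{t:support}. By \eqref{e:high}, $\varphi'=-c$ for large $y$. Take $\varphi=\varphi'+c\cdot1_{Y_{\ge1}}$.
\end{proof}

\section{Cuspidal functions with prescribed support}\label{s:extension}

\subsection{Extension in $L^2$}
Let $P$ be the orthogonal projection of $L^2(X)$ onto $\cE$.

\begin{prop}\label{p:L2}
Let $C\subset X$ be a nonempty compact set containing no closed horocycle, and let $U\supset C$ be open. There are an open set $\Omega$ with compact closure in $U\setminus C$ and a linear map $R:L^2(C)\to L^2(\Omega)$ such that, for all $f\in L^2(C)$,
\[
f-Rf\ \text{ is cuspidal}\qquad\text{and}\qquad\|Rf\|\ll\|Pf\| .
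\]
\end{prop}

\begin{proof}
By Lemma~\ref{l:nbhd}, $C$ has a compact neighborhood $C_1\subset U$ containing no closed horocycle. Choose finitely many generic discs lying over $U\setminus C$ such that the images of their interiors cover $\partial C_1$. Let $\Omega,\eta,\omega,\cH,T$ be as in \S\ref{ss:defT}.

Let $O$ be an open neighborhood of $\partial C_1$ with compact closure in $\Omega$. Let $Y'\subset Y_{\ge\eta}$ be the set of horocycles that meet $\overline O$. It is compact, so $\omega$ is bounded below on it. Hence the operator
\[
J:\cE_\eta\oplus\cH\to\cE,\qquad J(v,\varphi):=v+\Eis(1_{Y'}\varphi)
\]
is bounded. Every horocycle that meets $O\cup C_1$ meets $O$. Therefore
\begin{equation}\label{e:J}
J(v,\varphi)=v+\Eis\varphi\quad\text{on }O\cup C_1 .
\end{equation}
If $x\in\Ker T$, then $Jx$ vanishes on $O$ by \eqref{e:J}, and hence on $C_1$ by Corollary~\ref{c:inside}.

Let $u\in\cE$. By Lemma~\ref{l:decomposition}, $u=v+\Eis\varphi$ with $(v,\varphi)\in\cE_\eta\oplus\cH$. Let $x$ be the projection of $(v,\varphi)$ onto $(\Ker T)^\perp$. By what we have just shown, $Jx=u$ on $C$. By Proposition~\ref{p:T},
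\[
\|Jx\|\ll\|x\|\ll\|Tx\|=\|T(v,\varphi)\|\ll\|u\|_{L^2(\Omega)} .
\]
So for $f\in L^2(C)$ we have
\[
|\langle u,f\rangle|=|\langle Jx,f\rangle|=|\langle Jx,Pf\rangle|\ll\|Pf\|\cdot\|u\|_{L^2(\Omega)} .
\]
By the Riesz theorem, the closure of $\cE|_\Omega$ in $L^2(\Omega)$ contains a unique element $Rf$ with $\langle u,f\rangle=\langle u,Rf\rangle$ for all $u\in\cE$. It depends linearly on $f$ and satisfies the stated bound. The function $f-Rf$ is orthogonal to $\cE$, so it is cuspidal.
\end{proof}

\subsection{Proof of Theorem~\ref{t:extension}}
Taking $f=1$ shows that (ii) implies (i).

For the converse we use a lemma of Dixmier and Malliavin \cite[2.5, 2.6]{DM}. Given $\eps>0$ and positive numbers $\beta_j$, there are numbers $a_j$, with $|a_j|\le\beta_j$ for $j\ge1$, and functions $\kappa_1,\kappa_2\in C_c^\infty(-\eps,\eps)$ such that
\begin{equation}\label{e:DM}
\sum_{j\ge0}(-1)^ja_j\kappa_1^{(2j)}=\delta_0+\kappa_2
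\end{equation}
in the space of compactly supported distributions on $\bR$.

Assume (i), with $C$ nonempty. Choose a compact neighborhood $C'\subset U$ of $C$ containing no closed horocycle. After multiplying by a cutoff equal to $1$ near $C$, we may assume that $f$ is supported in $C'$. Let $\Omega$ and $R$ be given by Proposition~\ref{p:L2} for $C'\subset U$. Take $\eps$ so small that the closed $\eps$-neighborhood of $\Omega$ lies in $U\setminus C'$.

Choose the $\beta_j$ so that $\sum\beta_j\|\Delta^jf\|<\infty$. Then $f_1:=\sum a_j\Delta^jf$ lies in $L^2(C')$. Pairing \eqref{e:DM} with the smooth function $\tau\mapsto\cos(\tau\sqrt\Delta)f$, we get $f=W_{\kappa_1}f_1-W_{\kappa_2}f$. The function
\[
W_{\kappa_1}(f_1-Rf_1)-W_{\kappa_2}(f-Rf)=f-W_{\kappa_1}Rf_1+W_{\kappa_2}Rf
\]
is smooth and cuspidal. It has compact support in $U$, and it equals $f$ on $C'$. \qed

\subsection{Proof of Theorem~\ref{t:Weyl}}
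The upper bound follows from Weyl's law for the Dirichlet problem on smooth domains containing $\overline U$.

For the lower bound we use a consequence of the Maass--Selberg relation and Selberg's estimate for congruence groups \cite[Ch.~10, 11]{Iw}. For compact $C\subset X$, the Eisenstein series satisfy
\begin{equation}\label{e:Selberg}
\sum_\fa\int_0^\tau\!\!\int_C|E_\fa(z,\half+it)|^2\,d\mu\,dt=o(\tau^2)\qquad(\tau\to\infty).
\end{equation}

\subsubsection{}
Fix $0<\eps<1/3$. By Lemma~\ref{l:nbhd} and Vitali's covering theorem, there is a finite disjoint union $C\subset U$ of small closed discs which contains no closed horocycle and has area at least $(1-\eps)\mu(U)$. Let $V_\lambda\subset L^2(C)$ be spanned by the Dirichlet eigenfunctions of $C$ with eigenvalue at most $(1-\eps)\lambda$. For large $\lambda$,
\[
\dim V_\lambda\ge(1-3\eps)\mu(U)\lambda/4\pi .
\]

\subsubsection{}
Fix $\xi>0$. Write $P=P'+P''$, where $P'$ corresponds to the part of the spectrum of $\Delta$ in $[0,\lambda/\xi^2]$. For $f\in V_\lambda$ we have $\|P''f\|\le\xi\|f\|$. By \eqref{e:Selberg}, the square of the Hilbert--Schmidt norm of $P'$ on $L^2(C)$ is $o(\lambda)$. So only $o(\lambda)$ of its singular values exceed $\xi$. Hence $\|Pf\|\le2\xi\|f\|$ on a subspace $V'_\lambda\subset V_\lambda$ of codimension $o(\lambda)$.

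\subsubsection{}
Let $R$ be as in Proposition~\ref{p:L2}. Fix $\theta>0$, and for $f\in V'_\lambda$ put
\[
g:=S_{\theta/\sqrt\lambda}\,(f-Rf).
\]
For large $\lambda$ this is a cuspidal function in $C_c^\infty(U)$. By \eqref{e:S},
\[
\|g\|\ge(1-\theta-A\xi)\|f\|,\qquad
\|\nabla g\|\le\sqrt\lambda\,\bigl(\sqrt{1-\eps}+A\xi/\theta\bigr)\|f\|,
\]
with $A$ independent of $\theta,\xi,\lambda$. Choose first $\theta$ and then $\xi$ small. Then $f\mapsto g$ is injective and $\|\nabla g\|^2\le\lambda\|g\|^2$. Thus $N_U(\lambda)\ge\dim V_\lambda-o(\lambda)$. Now let $\eps\to0$. \qed

\section{Proof of Proposition~\ref{p:input}}\label{s:input}

\subsection{Conventions}

\subsubsection{}
Pullback to a finite cover preserves $\cE_\eta$, mean values and constant terms. So we may assume that $\Gamma$ is the principal congruence subgroup of some level $N\ge3$. All widths equal $N$, and we divide the measures on $X$ and $Y$ by $N$. The group $PSL_2(\bZ)$ acts on $X$ and permutes the cusps transitively. From now on $\Gamma(\cdot)$ denotes Euler's function.

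\subsubsection{Spectral theory}
Let $E_\fa(s)$ be the meromorphic continuation of $\sum_{b\in\fa}y_b^{\,s}$. We use the following facts \cite[Ch.~6, 7, 11]{Iw}. The only pole of $E_\fa(s)$ in $\re s\ge\half$ is $s=1$. Its constant term at $\fc$ is $\delta_{\fa\fc}y^s+\phi_{\fa\fc}(s)y^{1-s}$, and the matrix $(\phi_{\fa\fc})$ is unitary on $\re s=\half$. The space $\cE$ is the orthogonal sum of $\bC$ and the space of functions
\begin{equation}\label{e:packet}
u=\frac1{2\pi}\sum_\fa\int_0^\infty c_\fa(t)E_\fa(\half+it)\,dt,\qquad
\|u\|^2=\frac1{2\pi}\sum_\fa\int_0^\infty|c_\fa|^2dt .
\end{equation}
By unitarity and Plancherel's theorem in the variable $\log y$, these functions satisfy
\begin{equation}\label{e:CTnorm}
\|\CT u\|^2_{L^2(Y)}=2\|u\|^2 .
\end{equation}

\subsubsection{Bounds for $L$-functions}
Fix a Dirichlet character $\chi$ and a Hecke--Maass cusp form $\psi$ of any level and nebentypus. For some $\delta>0$ and all $\eps>0$,
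\begin{gather}
L(\half+i\tau,\chi)\ll(1+|\tau|)^{\frac14-\delta},\qquad
L(\half+i\tau,\psi\otimes\chi)\ll(1+|\tau|)^{\frac12-\delta},\label{e:subconvex}\\
L(\sigma+i\tau,\chi)^{-1}\ll(1+|\tau|)^\eps\qquad(\sigma\ge1).\label{e:edge}
\end{gather}
For \eqref{e:subconvex} see \cite[Theorem~1.1]{MV}. The bound \eqref{e:edge} follows from the classical zero-free region. Both remain valid if finitely many Euler factors are removed. We also use that the Fourier coefficients of $\psi$ are $O(|n|^\vartheta)$ for some $\vartheta<\half$; this follows from newform theory and \cite{KS}. Below we decrease $\delta$ whenever necessary.

\subsubsection{Fourier coefficients}
The series $E_\fa(s)$ is the sum of $y^s|cz+d|^{-2s}$ over the coprime pairs $(c,d)$ in one residue class modulo $N$. Remove the coprimality condition by M\"obius inversion and apply Poisson summation in $d$. For $n\ge1$ and $t\ge1$, the coefficient of $e(\pm nx/N)$ in $E_\fa(\half+it)$ is then
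\begin{equation}\label{e:coeff}
\frac{\sqrt y\,K_{it}(2\pi ny/N)}{\Gamma(\half+it)}\sum_{jl=n}\alpha^\pm_{\fa,t}(j,l)\,(j/l)^{it},
\end{equation}
where $\alpha^\pm_{\fa,t}(j,l)$ depends only on the classes of $j,l$ modulo $N$. It is a linear combination, with bounded coefficients, of the numbers $L(1+2it,\chi)^{-1}$ for $\chi$ modulo $N$. So it is $O(t^\eps)$.

We will need the standard integral, valid for large $\re w$,
\begin{equation}\label{e:KK}
\int_0^\infty K_{it}\Bigl(\frac{2\pi ny}N\Bigr)K_{ir}\Bigl(\frac{2\pi ny}N\Bigr)y^{w-1}dy=n^{-w}\gamma(w;t,r),
\end{equation}
where
\[
\gamma(w;t,r):=\frac{(N/\pi)^w}{8\,\Gamma(w)}\prod_{\pm,\pm}\Gamma\Bigl(\frac{w\pm it\pm ir}2\Bigr).
\]

\subsection{Reduction to high frequencies}
Let $(v_k)$ be weakly null in $\cE_\eta$. Its constant component tends to $0$. Since $\CT v_k=0$ on $Y_{\ge\eta}$, the coefficient $c_\fa(t)$ of $v_k$ is the scalar product of $v_k$ with the series $E_\fa(\half+it)$ truncated at height $\max(1,\eta)$. The truncated series is a continuous function of $t$ with values in $L^2(X)$. By dominated convergence, the coefficients of $v_k$ tend to $0$ in $L^2$ on every bounded interval.

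Hence there are numbers $t_k\to\infty$ and functions $u_k$ of the form \eqref{e:packet}, with coefficients in $C_c^\infty(t_k,\infty)$, such that $\|v_k-u_k\|\to0$. In particular,
\begin{equation}\label{e:tail}
\|\CT u_k\|_{L^2(Y_{\ge\eta})}\to0 .
\end{equation}

\subsection{Proof of (ii)}
By symmetry it suffices to treat $u_k$ at the cusp $\infty$. For $y$ in a compact subset of $\bR_{>0}$, the power series for the Bessel function gives
\[
K_{it}(2y)=\half\sum_\pm\Gamma(\pm it)\,y^{\mp it}\bigl(1+O(1/t)\bigr).
\]
Also $|\Gamma(it)/\Gamma(\half+it)|\ll t^{-1/2}$. Insert this into \eqref{e:coeff} and \eqref{e:packet}. By Plancherel's theorem the main terms contribute $O(t_k^{-1/2+\eps})$ to the local $L^2$-norm. By the Cauchy--Schwarz inequality the error terms contribute $O(t_k^{-1+\eps})$. \qed

\subsection{Proof of (i)}
By \eqref{e:CTnorm} and \eqref{e:tail}, it suffices to show that
\begin{equation}\label{e:star}
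\int_X\psi|u_k|^2=m(\psi)\|u_k\|^2+\int_Y\bigl(\CT\psi-m(\psi)\bigr)|\CT u_k|^2+o(1).
\end{equation}

\subsubsection{Test functions}
All the integrals in \eqref{e:star} are $O(\sup|\psi|)$. The Maass cusp forms and the functions $\Eis h$, $h\in C_c^\infty(Y)$, span a dense subspace of $C_0(X)$. Indeed, let $\nu$ be a finite measure that annihilates them. Then $S_\eps\nu$ is cuspidal and of uniform moderate growth, hence rapidly decreasing. It is orthogonal to all cusp forms, so it is $0$. Thus $\nu=0$.

So it suffices to treat these two kinds of $\psi$. For $t,t'\ge1$ put
\[
F:=E_\fa(\half+it)\,\overline{E_\fb(\half+it')} .
\]
The left side of \eqref{e:star} is the quadratic form with kernel $\int_X\psi F$, evaluated on the coefficients of $u_k$. Call a kernel \emph{negligible} if it is
\[
O\bigl((1+|t-t'|)^{-2}(t+t')^{-\delta}\bigr).
\]
By Schur's test, a negligible kernel contributes $O(t_k^{-\delta})$.

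\subsubsection{Cusp forms}
Let $\psi$ be a Maass cusp form. Then $\CT\psi=0$ and $m(\psi)=0$, so we must show that $\int_X\psi F$ is negligible. By symmetry we may assume that $\fb$ is the cusp $\infty$. Write
\[
\psi=\sum_{n\ne0}\rho(n)\sqrt y\,K_{ir}(2\pi|n|y/N)\,e(nx/N),\qquad|\im r|<\half .
\]
By linearity we may assume that the form $\psi(Nz)$, of level $N^2$, has a nebentypus $\chi_0$ and is an eigenform of the Hecke operators prime to $N$. Unfolding and \eqref{e:KK} give
\begin{gather*}
\int_X\psi\,E_\fa(\half+it)E_\infty(w)=\frac{\gamma(w;t,r)}{\Gamma(\half+it)}\,Z(w),\\
Z(w)=\sum_\pm\sum_{j,l\ge1}\frac{\alpha^\pm_{\fa,t}(j,l)\,\rho(\mp jl)}{j^{w-it}\,l^{w+it}} .
\end{gather*}
Write $j=j_0j_1$ and $l=l_0l_1$, where $j_0l_0$ divides a power of $N$ and $j_1l_1$ is prime to $N$. Expand $\alpha^\pm_{\fa,t}$ in characters $\chi_1(j_1)\chi_2(l_1)$ modulo $N$. By the Hecke relations, the sum over $j_1,l_1$ becomes a linear combination of the functions
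\[
\rho(\mp j_0l_0)\,\frac{L(w-it,\psi\otimes\chi_1)\,L(w+it,\psi\otimes\chi_2)}{L(2w,\chi_0\chi_1\chi_2)}
\]
with coefficients $O(t^\eps)$. Here the Euler factors at primes dividing $N$ are omitted. The remaining sum over $j_0,l_0$ converges absolutely for $\re w>\vartheta$.

Now put $w=\half-it'$. By \eqref{e:subconvex} and \eqref{e:edge},
\[
Z(w)\ll(1+|t-t'|)^{1/2}(t+t')^{1/2-\delta}.
\]
By Stirling's formula,
\[
\frac{\gamma(w;t,r)}{\Gamma(\half+it)}\ll e^{-\pi|t-t'|/2}(t+t')^{-1/2}.
\]
So the kernel is negligible.

\subsubsection{Eisenstein sums: the error term}
Let $\psi=\Eis h$. By symmetry we may assume that $h$ is supported on the component of $Y$ belonging to $\infty$. Suppose that $t\ne t'$, and let $\tau$ run through the four numbers $\pm t\pm t'$. They are distinct and nonzero. The product of the constant terms at $\fc$ of the two factors of $F$ has the form $\sum_\tau\beta_{\fc,\tau}\,y^{1+i\tau}$. Following \cite{Za}, put
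\[
G:=\sum_{\fc,\tau}\beta_{\fc,\tau}\,E_\fc(1+i\tau).
\]
Then $F-G$ is bounded on $X$. We show that $\int_X\psi(F-G)$ is negligible.

Let $\Phi(y)$ be the constant term of $F-G$ at $\infty$. Up to a linear combination of the functions $y^{-i\tau}$, it equals the contribution of the nonzero Fourier coefficients to the constant term of $F$. By \eqref{e:coeff} and \eqref{e:KK}, this contribution is
\begin{equation}\label{e:Mellin}
\frac1{2\pi i}\int_{\re w=2}\Xi(w)\,y^{1-w}dw,\qquad
\Xi(w):=\frac{\gamma(w;t,t')\,Z(w)}{\Gamma(\half+it)\Gamma(\half-it')},
\end{equation}
where now
\[
Z(w)=\sum_\pm\sum_{jl=j'l'}\alpha^\pm_{\fa,t}(j,l)\,\overline{\alpha^\pm_{\fb,t'}(j',l')}\,(j/l)^{it}(j'/l')^{-it'}(jl)^{-w}.
\]

The solutions of $jl=j'l'$ are
\[
j=n_1n_3,\quad j'=n_1n_4,\quad l=n_2n_4,\quad l'=n_2n_3,\qquad\gcd(n_3,n_4)=1 .
\]
Remove the last condition by M\"obius inversion, and split all five variables into classes modulo $N$. Then $Z(w)$ becomes a linear combination, with coefficients $O((tt')^\eps)$, of products of five series. Four of them are partial zeta functions $\sum_{n\equiv a}n^{-w+i\tau}$, one for each $\tau$. The fifth is the sum of $d^{-2w}$, weighted by the M\"obius function, over a residue class.

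Up to elementary factors, bounded in vertical strips, these series are linear combinations of the functions $L(w-i\tau,\chi)$ and $L(2w,\chi)^{-1}$ respectively. So in the strip $\half\le\re w\le2$ the function $\Xi$ has at most simple poles, at the points $1+i\tau$, and it decays exponentially for fixed $t,t'$. Moving the contour in \eqref{e:Mellin}, we get
\[
\Phi(y)=\sum_\tau\beta'_\tau\,y^{-i\tau}+\frac1{2\pi i}\int_{\re w=1/2}\Xi(w)\,y^{1-w}dw
\]
for some numbers $\beta'_\tau$. As $y\to0$ the integral tends to $0$, while $\Phi(y)$ has a limit by \S\ref{ss:equi}. Since the $\tau$ are distinct and nonzero, all $\beta'_\tau$ vanish. Hence
\begin{equation}\label{e:error}
\int_X\psi(F-G)=\frac1{2\pi i}\int_{\re w=1/2}\Xi(w)\Bigl(\int_0^\infty h(y)y^{-w-1}dy\Bigr)dw .
\end{equation}

Let $w=\half+iv$, and write $x_+=\max(x,0)$. By Stirling's formula, the gamma factors in $\Xi(w)$ are
\[
\ll e^{-\frac\pi2(|t-t'|-|v|)_+}\prod_\tau(1+|v-\tau|)^{-1/4}.
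\]
Together with \eqref{e:subconvex} and \eqref{e:edge}, this gives
\[
\Xi(\half+iv)\ll(1+|v|)\,(t+t')^{-\delta}\,e^{-(|t-t'|-|v|)_+}.
\]
The inner integral in \eqref{e:error} decreases faster than any power of $|v|$. So the kernel \eqref{e:error} is negligible.

\subsubsection{Eisenstein sums: the main term}
By unfolding and \S\ref{ss:equi}, for real $\tau\ne0$ we have
\[
\int_X\psi\,E_\fc(1+i\tau)=\frac{m(\psi)}{i\tau}+\int_0^\infty\bigl(\CT\psi(\fc,y)-m(\psi)1_{y<1}\bigr)y^{i\tau}\frac{dy}y .
\]
The principal value of $1/i\tau$ is the Fourier transform, in the variable $\log y$, of $1_{y<1}-\half$. So the principal value of the left side is the Fourier transform of $\CT\psi(\fc,y)-\half m(\psi)$.

Let $c_\fa$ be the coefficients of $u_k$. By the definition of $\beta_{\fc,\tau}$,
\[
|\CT u_k(\fc,y)|^2=\frac1{4\pi^2}\sum_{\fa,\fb}\iint c_\fa(t)\overline{c_\fb(t')}\sum_\tau\beta_{\fc,\tau}\,y^{1+i\tau}\,dt\,dt' .
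\]
Each of the four terms has the form $y\int g(\tau)y^{i\tau}d\tau$ with $g\in C_c^\infty(\bR)$. Therefore
\begin{multline*}
\lim_{\eps\to0}\frac1{4\pi^2}\sum_{\fa,\fb}\iint_{|t-t'|>\eps}c_\fa(t)\overline{c_\fb(t')}\Bigl(\int_X\psi G\Bigr)dt\,dt'\\
=\int_Y\bigl(\CT\psi-\half m(\psi)\bigr)|\CT u_k|^2 .
\end{multline*}
By \eqref{e:CTnorm}, this is the sum of the two main terms in \eqref{e:star}. The same limit with $F$ in place of $G$ is $\int_X\psi|u_k|^2$, and the difference of the two kernels is negligible. This proves \eqref{e:star}. \qed

\end{document}
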